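\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\wKF}{\mathsf{wK4}}
\newcommand{\wKT}{\mathsf{wK4T_0}}
\newcommand{\sig}{\mathit{sig}}
\newcommand{\at}{\mathit{at}}
\newcommand{\tp}{\mathit{tp}}
\newcommand{\Cl}{\mathit{Cl}}
\newcommand{\cx}{\mathfrak{c}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\mk}{\mathsf{mark}}
\newcommand{\av}{\mathsf{av}}
\newcommand{\opn}{\mathsf{open}}
\newcommand{\st}{\mathsf{set}}
\newcommand{\avar}{\mathsf{a}}
\newcommand{\cc}[1]{\textnormal{\textsc{#1}}}

\title{Interpolant Existence for Weak K4 is ExpSpace-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Some valid implications of weak $\mathsf{K4}$ have no Craig interpolant. Kurucz, Wolter and Zakharyaschev showed that recognising those that have one is \cc{coNExpTime}-hard and in \cc{coN3ExpTime}. We prove that this problem is \cc{ExpSpace}-complete, even if the premise and the conclusion share no variables. The upper bound is constructive: in single-exponential time, we compute a formula that is an interpolant if any formula is. We also show that the absence of an interpolant is always witnessed by bisimilar models of double-exponential size, and that this size is optimal. The same results hold for the derivative logic of $T_0$-spaces.
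\end{abstract}

\section{Introduction}

The modal logic $\wKF=\mathsf K\oplus(\Diamond\Diamond p\to p\lor\Diamond p)$, or weak $\mathsf{K4}$, is the logic of the Cantor derivative in arbitrary topological spaces~\cite{Esakia}. Its Kripke frames are the \emph{weakly transitive} ones, in which $xRyRz$ and $x\ne z$ imply $xRz$. An \emph{interpolant} for $\varphi\to\psi$ in a logic $L$ is a formula $\iota$ whose variables occur in both $\varphi$ and $\psi$ and for which $\varphi\to\iota$ and $\iota\to\psi$ belong to $L$. Unlike in $\mathsf{K4}$, a valid implication in $\wKF$ may fail to have an interpolant~\cite{KM}.

\begin{example}[\cite{KWZ}]\label{ex}
A point satisfying $\Diamond\Diamond p\land\neg\Diamond p$ in a weakly transitive model sees itself in two steps. Hence
\[
(\Diamond\Diamond p\land\neg\Diamond p)\to(\Box\Box q\to q)
\]
belongs to $\wKF$. The premise is satisfiable in a cluster of one irreflexive and one reflexive point. The conclusion is refutable in a chain of an irreflexive point followed by a reflexive one. All four points satisfy the same variable-free formulas, so there is no interpolant.
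\end{example}

The \emph{interpolant existence problem} (IEP) for $L$ asks whether a given implication has an interpolant in $L$. Kurucz, Wolter and Zakharyaschev~\cite{KWZ} proved that the IEP for $\wKF$ is \cc{coNExpTime}-hard. They placed it in \cc{coN3ExpTime} by constructing bisimilar models of triple-exponential size, and asked for the exact complexity and for an algorithm that computes interpolants. The later survey~\cite{survey} lists the same two bounds.

We answer both questions. For inputs with $n$ subformulas, we show the following.
\begin{itemize}
\item[--] The IEP for $\wKF$ is \cc{ExpSpace}-complete. Hardness holds already for valid implications without shared variables (Theorems~\ref{t:upper} and~\ref{t:lower}).
\item[--] If there is an interpolant, then one with $2^{O(n)}$ subformulas can be computed in time $2^{O(n)}$ (Theorem~\ref{t:main}). Exponential size is unavoidable by~\cite{CKW}.
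\item[--] If there is no interpolant, then this is witnessed by bisimilar models with $2^{2^{O(n)}}$ points, and $2^{2^{\Omega(n)}}$ points may be needed (Theorems~\ref{t:main} and~\ref{t:size}).
\end{itemize}

Section~\ref{s:prel} fixes the notation and gives a method for building bisimilar models. The upper bounds are proved in Section~\ref{s:upper} and the lower bounds in Section~\ref{s:lower}. Section~\ref{s:T0} transfers them to $T_0$-spaces, and Section~\ref{s:disc} discusses related work and remaining questions.

\section{Preliminaries}\label{s:prel}

Formulas are built from variables and $\top$ using $\neg$, $\land$ and $\Diamond$. We use the usual abbreviations, as well as $\Diamond^+\chi=\chi\lor\Diamond\chi$ and $\Box^+\chi=\chi\land\Box\chi$. The set of variables of $\chi$ is $\sig(\chi)$. We rely on two known facts: $\wKF$ is determined by its finite frames~\cite{BEG,BGJ}, and it is decidable in \cc{PSpace}~\cite{Shap}. Accordingly, \emph{all frames and models below are finite and weakly transitive}.

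As in~\cite{KWZ,CKW}, the \emph{size} of a formula is measured by counting its distinct subformulas, and algorithms represent formulas as directed acyclic graphs. This convention does not affect the complexity of validity or of the IEP. Indeed, give each subformula $\chi$ of $\varphi$ a fresh variable $p_\chi$. Let $E_\varphi$ be the conjunction of the defining equivalences, such as $p_{\Diamond\chi}\leftrightarrow\Diamond p_\chi$. Define $E_\psi$ likewise, with different fresh variables $q_\chi$. Then
\[
(\Box^+E_\varphi\land p_\varphi)\to(\Box^+E_\psi\to q_\psi)
\]
is a string of linearly many symbols, is valid iff $\varphi\to\psi$ is, and has the same interpolants.

In a frame $(W,R)$, we say that $x$ \emph{sees} $y$ if $xRy$. We write $x\le y$ if $x=y$ or $xRy$. This is a preorder, and $x<y$ means that $x\le y$ and $y\not\le x$. The equivalence classes of $\le$ are the \emph{clusters}, and $\{y\mid x\le y\}$ is the \emph{cone} of $x$. Distinct points of a cluster see each other, while each point may be reflexive or irreflexive.

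For a set $\varrho$ of variables, a \emph{$\varrho$-bisimulation} is a relation between points such that related points agree on $\varrho$, and every successor of either is related to some successor of the other. Points related by a $\varrho$-bisimulation are \emph{$\varrho$-bisimilar}. They satisfy the same \emph{$\varrho$-formulas}, that is, formulas with variables in $\varrho$.

Fix $\varphi$ and $\psi$, and let $\varrho=\sig(\varphi)\cap\sig(\psi)$. A \emph{witness} for $\varphi,\psi$ is a model with $\varrho$-bisimilar points $x\models\varphi$ and $y\models\neg\psi$. Two bisimilar models for $\varphi$ and $\neg\psi$ give a witness by disjoint union. Clearly, a witness rules out an interpolant.

Let $\Sigma$ be the set of subformulas of $\varphi$ and $\psi$, and put
\[
n=|\Sigma|,\qquad \Delta=\{\chi\mid\Diamond\chi\in\Sigma\}.
\]
A \emph{type} is a subset of $\Sigma$ whose characteristic function respects $\top$, $\neg$ and $\land$. The type $\tp(x)$ of a point $x$ consists of the members of $\Sigma$ true at $x$. An \emph{atom} is a subset of $\varrho$. For a type $t$, let
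\[
\at(t)=t\cap\varrho,\qquad D(t)=\{\chi\in\Delta\mid\chi\in t\text{ or }\Diamond\chi\in t\}.
\]
We write $\at(x)$ and $D(x)$ for $\at(\tp(x))$ and $D(\tp(x))$, and set $s(x)=\bigcup_{y>x}D(y)$. Thus $D(x)$ and $s(x)$ consist of the members of $\Delta$ that are true at some $y\ge x$ and at some $y>x$, respectively. For a set $Z$ of types and $s\subseteq\Delta$, let
\[
Z|s=\{t\in Z\mid D(t)\subseteq s\}.
\]
We say that $Z$ \emph{supports} $s$ if $s=\bigcup_{t\in Z|s}D(t)$. In particular,
\begin{equation}\label{support}
\text{if $\tp(y)\in Z$ for all $y>x$, then $Z$ supports $s(x)$.}
\end{equation}
A set $S$ of types is \emph{$m$-realisable} if some model with at most $m$ points contains pairwise $\varrho$-bisimilar points $x_t$, for $t\in S$, with $\tp(x_t)=t$. We call the $x_t$ its \emph{distinguished} points. Subsets of $m$-realisable sets are $m$-realisable.

The rest of this section shows how to obtain new realisable sets from old ones. A \emph{block} is a pair $(K,s)$, where $s\subseteq\Delta$ and $K$ is a one-cluster frame whose points are types, such that, for all $t\in K$ and $\chi\in\Delta$,
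\begin{equation}\label{block}
\Diamond\chi\in t\quad\text{iff}\quad\chi\in s\ \text{ or }\ \chi\in t'\text{ for some successor $t'$ of $t$ in $K$}.
\end{equation}
Every cluster $C$ of a model gives a block. Take $K=\{\tp(x)\mid x\in C\}$, let $t$ see $t'$ if some point of type $t$ in $C$ sees a point of type $t'$ in $C$, and take $s=s(x)$ for any $x\in C$.

For a set $U$ of points of a model or of a block, let $\at(U)$ be the set of their atoms. Let $\at^\circ(U)$ be the set of those $a$ for which some point of $U$ with atom $a$ sees a point of $U$ with atom $a$.

A \emph{context} is a tuple $\cx=(A,B,X,Y)$, where $B\subseteq A$ are sets of atoms, $X$ is a set of types, and $Y\subseteq2^\Delta$. Informally, $A$ and $B$ describe a cluster up to $\varrho$-bisimulation, $X$ lists the types available above it, and $Y$ lists the permitted values of $s$. The \emph{closure} $\Cl(\cx)$ is the least set $Z$ of types such that $K\subseteq Z$ for every block $(K,s)$ with $s\in Y$ that satisfies one of the following:
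\begin{description}
\item[(top)] $\at(K)=A$, $\at^\circ(K)=B$, and $X$ supports $s$;
\item[(low)] $\at(K)\subseteq B$, $X\cup Z$ supports $s$, and $Z|s\ne\emptyset$.
\end{description}
The \emph{relaxed closure} $\Cl^*(\cx)$ is defined in the same way, except that `$Z|s\ne\emptyset$' is omitted from \textbf{(low)}. Directly from the definitions,
\begin{equation}\label{relax}
\text{if $\Cl(\cx)|s\ne\emptyset$ for all $s\in Y$, then $\Cl^*(\cx)=\Cl(\cx)$.}
\end{equation}

\begin{lemma}\label{l:time}
Given $\Sigma$, $\varrho$ and $\cx$, both $\Cl(\cx)$ and $\Cl^*(\cx)$ can be computed in time $2^{O(n)}$.
\end{lemma}
\begin{proof}
There are at most $2^n$ types $t$, sets $s$, and rounds of the fixed-point computation. So it suffices to decide in time $2^{O(n)}$, for given $t$ and $s$, whether some block $(K,s)$ with $t\in K$ meets the conditions on atoms in \textbf{(top)} or, respectively, in \textbf{(low)}.

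Describe $K$ by giving each type a weight: $0$ if it is absent, $1$ if it is irreflexive, and $2$ if it is reflexive. Then $a\in\at(K)$ iff the types with atom $a$ have total weight at least $1$, and $a\in\at^\circ(K)$ iff this total is at least $2$. For $\chi\in\Delta$, let $f(\chi)$ be the total weight of the types containing $\chi$, truncated at $2$. For a type $t'$ of positive weight, \eqref{block} says that
\[
\Diamond\chi\in t'\quad\text{iff}\quad\chi\in s,\ \text{ or }\ f(\chi)=2,\ \text{ or }\ (f(\chi)=1\text{ and }\chi\notin t').
\]
Try each of the at most $3^n$ functions $f$. Once $f$ is fixed, we know which types may have positive weight. Go through the types, grouped by their atoms, and choose their weights, with that of $t$ positive. To verify $f$ and the conditions on atoms, it is enough to remember the truncated partial sums for all $\chi\in\Delta$ and for the current atom. This is a reachability problem in a graph of size $2^{O(n)}$.
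\end{proof}

\begin{lemma}\label{l:glue}
Let $\cx=(A,B,X,Y)$ be a context and $m\ge1$. Suppose every $t\in X$ belongs to an $m$-realisable set $E_t$ such that $E_t|s\ne\emptyset$ for all $s\in Y$. Then, for every atom $a$, the set $\{t\in\Cl(\cx)\mid\at(t)=a\}$ is $8^nm$-realisable.
\end{lemma}
\begin{proof}
For each $t\in X$, take a model $\M_t$ with at most $m$ points realising $E_t$. Form the disjoint union of these models and call its points \emph{old}. Choose blocks $(K_1,s_1),\dots,(K_r,s_r)$ with $r\le2^n$, $s_i\in Y$ and $\Cl(\cx)=\bigcup_iK_i$, each satisfying \textbf{(top)} or \textbf{(low)} for $Z=\bigcup_{j<i}K_j$. For each block, fix one of the two conditions that it satisfies.

For $i=1,\dots,r$, add a copy of $K_i$, with the valuation given by its types. Call the added points \emph{new}. Let every point of this copy see the entire cone of each
\begin{itemize}
\item[--] distinguished old point $y$ with $D(y)\subseteq s_i$, and
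\item[--] in case \textbf{(low)}, previously added new point $y$ with $D(y)\subseteq s_i$.
\end{itemize}
This preserves weak transitivity and does not change the cones of earlier points. By the support condition and induction on $i$, the members of $\Delta$ that are true somewhere in the listed cones are exactly those in $s_i$. Hence, by~\eqref{block} and induction on formulas, the copy of $t\in K_i$ has type $t$. The final model has at most $2^nm+4^n\le8^nm$ points.

Relate two old points if they are $\varrho$-bisimilar, and two new points if they have the same atom. It remains to check that this is a $\varrho$-bisimulation. Only pairs of new points need attention, so let $x$ and $x'$ be new points with atom $a$.

The atoms of the new successors of $x$ form the set $A$ if $a\in B$, and the set $A\setminus\{a\}$ otherwise. In case \textbf{(top)}, this follows from $\at(K_i)=A$ and $\at^\circ(K_i)=B$. In case \textbf{(low)}, we have $a\in B$, and $x$ sees the cone of an earlier new point. By induction, this cone contains a copy of a \textbf{(top)}-block, so $x$ sees new points with all atoms in $A$. No new point has an atom outside $A$. The same description applies to $x'$, so every new successor of $x$ is matched by one of $x'$.

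An old successor $y$ of $x$ lies in the cone of a distinguished point $u$ of some $\M_t$. Since $E_t|s\ne\emptyset$ for all $s\in Y$, the point $x'$ sees the cone of some distinguished point $u'$ of $\M_t$. As $u$ and $u'$ are $\varrho$-bisimilar, this cone contains a point $\varrho$-bisimilar to $y$.
\end{proof}

\section{Constructing Interpolants for $\wKF$}\label{s:upper}

We assign to every type a $\varrho$-formula that it implies. We then strengthen these formulas until the following holds: whenever several of them are true at one point, the corresponding types form a realisable set. There are double-exponentially many sets of types, but a suitable measure of progress shows that exponentially many rounds suffice.

An \emph{approximation} is a family $\theta=(\theta_t)$ of $\varrho$-formulas, indexed by the types, such that, for all points $x$ of all models,
\[
x\models\theta_{\tp(x)},\qquad\text{and}\qquad x\models\theta_t\ \text{ implies }\ \at(t)=\at(x).
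\]
Given $\theta$, define
\begin{align*}
S_\theta(x)&=\{t\mid x\models\theta_t\},\\
O_\theta(x)&=\{s\subseteq\Delta\mid S_\theta(y)|s\ne\emptyset\text{ for all }y\ge x\},\\
h_\theta(x)&=2^{|\Delta|}-|O_\theta(x)|.
\end{align*}
The following properties are immediate:
\begin{align}
&\text{$O_\theta(x)$ contains every $s$ with $D(x)\subseteq s\subseteq\Delta$, and so $h_\theta(x)<2^{|\Delta|}$;}\label{o1}\\
&\text{if $x\le y$, then $O_\theta(x)\subseteq O_\theta(y)$;}\label{o2}\\
&\text{if $\theta'_t$ implies $\theta_t$ for all $t$, then $O_{\theta'}(x)\subseteq O_\theta(x)$.}\label{o3}
\end{align}
Call $\theta$ \emph{$(k,m)$-exact} if $S_\theta(x)$ is $m$-realisable for every point $x$, in any model, with $h_\theta(x)<k$. Each round of the construction will increase $k$ by one.

We first explain how a point determines a context. Let $\theta$ be an approximation. Let $\lambda$ be a $\varrho$-formula that is \emph{downward closed}, meaning that $x\le y$ and $y\models\lambda$ always imply $x\models\lambda$. Split the cone of $x$ into
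\[
U(x)=\{y\ge x\mid y\models\lambda\},\qquad V(x)=\{y\ge x\mid y\not\models\lambda\},
\]
and define $\cx_{\theta,\lambda}(x)=(A,B,X,Y)$ by
\begin{align*}
A&=\at(U(x)),& X&=\textstyle\bigcup_{y\in V(x)}S_\theta(y),\\
B&=\at^\circ(U(x)),& Y&=\{s\subseteq\Delta\mid S_\theta(y)|s\ne\emptyset\text{ for all }y\in V(x)\}.
\end{align*}
This context depends only on the cluster of $x$, and $X$ contains the types of all points in $V(x)$. We call $x$ \emph{uniform} (for $\theta,\lambda$) if all points of $U(x)$ have the same context as $x$.

\begin{lemma}\label{l:uniform}
If $x\models\lambda$ and $x$ is uniform, then $\tp(x)\in\Cl(\cx_{\theta,\lambda}(x))$.
\end{lemma}
\begin{proof}
Let $\cx=\cx_{\theta,\lambda}(x)=(A,B,X,Y)$. The set $U(x)$ is a union of clusters. Working downwards from the maximal ones, we show that the block $(K,s)$ of each cluster $C\subseteq U(x)$ has $K\subseteq\Cl(\cx)$.

Take $y\in C$, whose context is also $\cx$. Every $v\in V(y)$ satisfies $v>y$, and so $\tp(v)\in S_\theta(v)|s$. Thus $s\in Y$. If $U(y)=C$, then $\at(K)=A$, $\at^\circ(K)=B$, and $X$ supports $s$ by~\eqref{support}. So \textbf{(top)} applies.

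Otherwise, there is $v>y$ in $U(x)$. By the induction hypothesis, $\tp(v)\in\Cl(\cx)|s$, and $X\cup\Cl(\cx)$ supports $s$ by~\eqref{support}. Every point of $C$ sees all of $U(v)$, and $\at(U(v))=A$ by uniformity. Hence $\at(K)\subseteq B$, and \textbf{(low)} applies.
\end{proof}

Non-uniform points need a different test. Let $\cx=(A,A,X,O)$ be a context. A type $t$ is \emph{admissible for} $\cx$ if
\begin{description}
\item[(a1)] $t\in\Cl^*(\cx)$, and
\item[(a2)] $t\in\Cl(\cx)$ whenever $D(t)\subseteq d$ for some $\subseteq$-minimal member $d$ of $O$.
\end{description}

\begin{lemma}\label{l:adm}
Let $x\models\lambda$ and $\cx_{\theta,\lambda}(x)=(A,B,X,Y)$. Suppose $O\subseteq2^\Delta$ contains $s(y)$ for all $y\in U(x)$. Then $\tp(x)$ is admissible for $\cx=(A,A,X,O)$.
\end{lemma}
\begin{proof}
The block $(K,s)$ of any cluster in $U(x)$ has $\at(K)\subseteq A$ and $s\in O$. Downward induction on these clusters, using~\eqref{support} and the relaxed form of \textbf{(low)}, gives $K\subseteq\Cl^*(\cx)$. This proves \textbf{(a1)}.

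For \textbf{(a2)}, suppose $D(x)\subseteq d$ with $d$ minimal in $O$. For $y\in U(x)$, we have $s(y)\subseteq D(y)\subseteq d$ and $s(y)\in O$. Hence $s(y)=D(y)=d$. It follows that $\tp(y)\cap\Delta\subseteq d$ and that, for $\chi\in\Delta$, we have $\Diamond\chi\in\tp(y)$ iff $\chi\in d$. Let $K$ consist of the types of all points in $U(x)$, with the universal accessibility relation. Then $(K,d)$ is a block with $\at(K)=\at^\circ(K)=A$. Applying~\eqref{support} to a $<$-maximal point of $U(x)$ shows that $X$ supports $d$. By \textbf{(top)}, $\tp(x)\in K\subseteq\Cl(\cx)$.
\end{proof}

Both tests can be expressed by $\varrho$-formulas. Let $\hat a$ be the conjunction of $\varrho$-literals describing the atom $a$, and let $\delta_s=\bigvee\{\theta_t\mid D(t)\subseteq s\}$. For $\cx_{\theta,\lambda}(x)=(A,B,X,Y)$, we have
\begin{equation}\label{bits}
\begin{aligned}
a\in A&\ \text{ iff }\ x\models\Diamond^+(\lambda\land\hat a),&
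t\in X&\ \text{ iff }\ x\models\Diamond^+(\neg\lambda\land\theta_t),\\
a\in B&\ \text{ iff }\ x\models\Diamond^+(\lambda\land\hat a\land\Diamond(\lambda\land\hat a)),\quad&
s\in Y&\ \text{ iff }\ x\models\Box^+(\neg\lambda\to\delta_s).
\end{aligned}
\end{equation}
Also, $s\in O_\theta(x)$ iff $x\models\Box^+\delta_s$. Non-uniformity is expressed by
\begin{equation}\label{nonuni}
\bigvee_\gamma\bigl(\gamma\land\Diamond^+(\lambda\land\neg\gamma)\bigr),
\end{equation}
where $\gamma$ ranges over the formulas in~\eqref{bits} and their negations.

A property of $2^{O(n)}$ bits that is decidable in time $2^{O(n)}$ has a Boolean circuit constructible in time $2^{O(n)}$, by the standard simulation of Turing machines by circuits~\cite[Chapter~6]{AB}. Substituting formulas for the inputs of this circuit gives a formula with $2^{O(n)}$ additional subformulas. We write $[P]$ for the $\varrho$-formula obtained in this way from a property $P$ of the bits above. By Lemma~\ref{l:time}, the notation applies to membership in a closure and to admissibility, as well as to bounds on $h_\theta$.

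\begin{lemma}\label{l:step}
Let $0\le k<2^{|\Delta|}$. From a $(k,m)$-exact approximation $\theta$, one can construct a $(k+1,64^nm)$-exact approximation $\theta''$ by adding $2^{O(n)}$ subformulas, in time polynomial in $2^n$ and the size of $\theta$.
\end{lemma}
\begin{proof}
Let $\lambda=[h_\theta\ge k]$, which is downward closed by~\eqref{o2}. Let $\mu$ be the formula~\eqref{nonuni} for $\theta,\lambda$. It holds at $x$ iff the cone of $x$ contains two $\lambda$-points with different contexts. So $\mu$ is downward closed and implies $\lambda$. Put
\[
\theta'_t=\theta_t\land\bigl(\lambda\land\neg\mu\to[t\in\Cl(\cx_{\theta,\lambda})]\bigr).
\]
By Lemma~\ref{l:uniform}, $\theta'$ is an approximation. We claim that
\begin{equation}\label{half}
\text{if $x\not\models\mu$, then $S_{\theta'}(x)$ is $8^nm$-realisable.}
\end{equation}
If $x\not\models\lambda$, then even $S_\theta(x)$ is $m$-realisable. If $x\models\lambda$, let $\cx_{\theta,\lambda}(x)=(A,B,X,Y)$. All types in $S_{\theta'}(x)$ lie in the closure of this context and have atom $\at(x)$. For $t\in X$, choose $y\in V(x)$ with $t\in S_\theta(y)$, and set $E_t=S_\theta(y)$. This set is $m$-realisable because $h_\theta(y)<k$, and $E_t|s\ne\emptyset$ for $s\in Y$ by the definition of $Y$. So Lemma~\ref{l:glue} gives~\eqref{half}.

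Next, for any point $x$, let
\[
\cx'(x)=(A,A,X,O_{\theta'}(x)),\qquad\text{where }(A,B,X,Y)=\cx_{\theta',\mu}(x),
\]
and put
\[
\theta''_t=\theta'_t\land\bigl(\mu\land[h_{\theta'}\le k]\to[t\text{ is admissible for }\cx']\bigr).
\]
The bounds on size and time follow from the discussion before the lemma.

\smallskip
\emph{The family $\theta''$ is an approximation.} Suppose $x\models\mu$ and $h_{\theta'}(x)\le k$. By Lemma~\ref{l:adm} for $\theta'$ and $\mu$, it suffices to show that $s(y)\in O_{\theta'}(x)$ for every $y\ge x$ with $y\models\mu$. Such a $y$ is not uniform for $\theta,\lambda$, so there is $v\ge y$ with $v\models\lambda$ and $\cx_{\theta,\lambda}(v)\ne\cx_{\theta,\lambda}(y)$. Contexts are constant on clusters, and so $v>y$. By~\eqref{o2} and~\eqref{o3}, $O_{\theta'}(x)\subseteq O_\theta(v)$. These two sets are equal because $h_{\theta'}(x)\le k\le h_\theta(v)$. As $D(v)\subseteq s(y)$, \eqref{o1} gives $s(y)\in O_\theta(v)=O_{\theta'}(x)$.

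\smallskip
\emph{The approximation $\theta''$ is $(k+1,64^nm)$-exact.} Suppose $h_{\theta''}(x)\le k$. If $x\not\models\mu$, we are done by~\eqref{half}. So let $x\models\mu$. Then $x\models\lambda$, and~\eqref{o3} gives
\[
k\le h_\theta(x)\le h_{\theta'}(x)\le h_{\theta''}(x)\le k.
\]
Write $\cx=\cx'(x)=(A,A,X,O)$. It follows that $O=O_{\theta'}(x)=O_{\theta''}(x)$ and that every type in $S_{\theta''}(x)$ is admissible for $\cx$.

Given $s\in O$, choose a minimal $d\in O$ with $d\subseteq s$. Since $d\in O_{\theta''}(x)$, some $t\in S_{\theta''}(x)$ has $D(t)\subseteq d$. By \textbf{(a2)}, $t\in\Cl(\cx)|s$. Thus~\eqref{relax} applies, and \textbf{(a1)} yields $S_{\theta''}(x)\subseteq\Cl(\cx)$.

For $t\in X$, choose $y\ge x$ with $y\not\models\mu$ and $t\in S_{\theta'}(y)$, and set $E_t=S_{\theta'}(y)$. This set is $8^nm$-realisable by~\eqref{half}. Also, $E_t|s\ne\emptyset$ for all $s\in O$, because $O=O_{\theta'}(x)$. By Lemma~\ref{l:glue}, $S_{\theta''}(x)$ is $64^nm$-realisable.
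\end{proof}

Iterating this lemma gives our main construction.

\begin{theorem}\label{t:main}
Given $\varphi$ and $\psi$ with $n$ subformulas in total, one can compute in time $2^{O(n)}$ a $\varrho$-formula $\iota$ such that $(\varphi\to\iota)\in\wKF$ and the following are equivalent:
\begin{description}
\item[$(a)$] $\varphi\to\psi$ has no interpolant in $\wKF$;
\item[$(b)$] $(\iota\to\psi)\notin\wKF$;
\item[$(c)$] there is a witness for $\varphi,\psi$ with at most $2^{6n\cdot2^n}$ points.
\end{description}
\end{theorem}
\begin{proof}
The formulas $\widehat{\at(t)}$ form an approximation, which is vacuously $(0,1)$-exact. Apply Lemma~\ref{l:step} $2^{|\Delta|}\le2^n$ times, and let $\theta$ be the result. It has $2^{O(n)}$ subformulas and is computed in time $2^{O(n)}$. By~\eqref{o1}, $S_\theta(x)$ is $2^{6n\cdot2^n}$-realisable for every point $x$ of every model. Let
\[
\iota=\bigvee\{\theta_t\mid\varphi\in t\}.
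\]
As $\theta$ is an approximation, $(\varphi\to\iota)\in\wKF$. This also gives $(a)\Rightarrow(b)$, and $(c)\Rightarrow(a)$ is clear. If $(b)$ holds, take a point $x\models\iota\land\neg\psi$. Then $S_\theta(x)$ contains a type with $\varphi$ and the type $\tp(x)$ without $\psi$. A model realising $S_\theta(x)$ within the above bound is the witness required in $(c)$.
\end{proof}

Running the \cc{PSpace} decision procedure for $\wKF$ on $\iota\to\psi$, we obtain:

\begin{theorem}\label{t:upper}
The IEP for $\wKF$ is decidable in space $2^{O(n)}$.
\end{theorem}

\section{Lower Bounds}\label{s:lower}

We reduce from the truth problem for succinctly presented quantified Boolean formulas. An instance is a sentence
\[
\Phi=Q_0x_0\dots Q_{N-1}x_{N-1}\ \textstyle\bigwedge\mathcal C,\qquad N=2^d-1,
\]
where $\mathcal C$ is a set of clauses with three literals each. A literal is a pair $(i,\varepsilon)$, read as `$x_i=\varepsilon$' and coded by $r=d+1$ bits. The input consists of $d\ge1$ in unary and two Boolean circuits. One computes $Q_i$ from $i$, and the other recognises the triples of literals in $\mathcal C$.

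This problem is \cc{ExpSpace}-hard by the following standard argument. Exponential space equals alternating exponential time~\cite{CKS}. So membership of a word in a fixed \cc{ExpSpace} language is expressed by exponentially many alternating Boolean quantifiers, followed by acceptance by a deterministic exponential-time machine. Replace the acceptance condition by its existentially quantified Cook--Levin formula in 3CNF. The clauses of this formula can be recognised in polynomial time from the input word and the binary coordinates of the tableau cells, which gives the circuits.

We first encode $\Phi$ by an exponentially long conjunction of short variable-free formulas. The simulation of variables by variable-free formulas in transitive frames goes back to Chagrov and Rybakov~\cite{CR}. Let
\[
\gamma_j=\Diamond^j\top\land\Box^{j+1}\bot\quad(j\le r+1),\qquad
\beta_j=\Diamond\gamma_j\land\neg\Diamond^+\gamma_{j+1}\quad(j\le r),\qquad
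\kappa=\Diamond\beta_0\land\neg\beta_0.
\]
For a tuple $u=(u_1,\dots,u_r)$ of formulas, let
\[
\mk(u)=\kappa\land\neg\Diamond\kappa\land\bigwedge_{j=1}^r(u_j\leftrightarrow\Diamond\beta_j),\qquad\av(u)=\Diamond^+\mk(u).
\]
Identifying bits with $\bot$ and $\top$, we get variable-free formulas $\av(i,\varepsilon)$ for $i\le N$ and $\varepsilon\in\{0,1\}$. They are read as `the value $\varepsilon$ is still available for $x_i$', with $N$ serving as a dummy index. Put
\[
\opn(i)=\av(i,0)\land\av(i,1),\qquad
\st(i,\varepsilon)=\Diamond\bigl(\neg\av(i,1-\varepsilon)\land\opn(i+1)\bigr).
\]
Let $\Lambda$ consist of the formulas
\begin{align}
\opn(i)&\to\st(i,0)\land\st(i,1),&&\text{for $i<N$ with $Q_i=\forall$},\label{all}\\
\opn(i)&\to\st(i,0)\lor\st(i,1),&&\text{for $i<N$ with $Q_i=\exists$},\label{some}\\
\opn(N)&\to\av(u)\lor\av(u')\lor\av(u''),&&\text{for $(u,u',u'')\in\mathcal C$},\label{clause}
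\end{align}
and let $\Theta=\opn(0)\land\Box^+\bigwedge\Lambda$.

\begin{lemma}\label{l:qbf}
$(a)$ If $\Theta$ is satisfiable, then $\Phi$ is true.

$(b)$ If $\Phi$ is true, then there is a transitive frame $\F$, all of whose clusters are singletons, with a reflexive root $w$ such that $\Theta$ holds at $w$ and $\opn(0)$ holds only at $w$.
\end{lemma}
\begin{proof}
$(a)$ Let $x\models\Theta$. Say that $y\ge x$ \emph{represents} a bit string $\varepsilon_0\dots\varepsilon_{i-1}$ if $y$ satisfies $\opn(i)$ and $\neg\av(j,1-\varepsilon_j)$ for all $j<i$. The point $x$ represents the empty string. Formulas $\neg\av(u)$ are inherited by successors. So, by~\eqref{all} and~\eqref{some}, a represented string of length $i<N$ has both of its one-bit extensions represented if $Q_i=\forall$, and at least one if $Q_i=\exists$. Suppose $y$ represents $\varepsilon_0\dots\varepsilon_{N-1}$. By~\eqref{clause}, each clause has a literal $(j,\varepsilon)$ with $y\models\av(j,\varepsilon)$, and then $\varepsilon=\varepsilon_j$. Hence every represented string of length $N$ satisfies $\mathcal C$, and $\Phi$ is true.

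$(b)$ Let $T$ be the tree of a winning strategy for $\Phi$. Its nodes are bit strings, and its root $w$ is the empty string. A node of length $i<N$ has two children if $Q_i=\forall$ and one otherwise, and all nodes of length $N$ satisfy $\mathcal C$. The points of $\F$ are the nodes of $T$, points $c_0,\dots,c_{r+1}$ and $b_0,\dots,b_r$, and \emph{markers} $m_u$ for $u\in\{0,1\}^r$. Its relation is the transitive closure of the following arrows:
\begin{itemize}
\item[--] $c_{j+1}\to c_j$, $b_j\to c_j$ and $b_j\to b_j$, for $j\le r$;
\item[--] $m_u\to c_{r+1}$, $m_u\to b_0$, and $m_u\to b_j$ whenever $u_j=1$;
\item[--] $w\to w$, and the arrows from the nodes of $T$ to their children;
\item[--] $\tau\to m_{(j,\varepsilon)}$, for $\tau=\varepsilon_0\dots\varepsilon_{i-1}\in T$, whenever $j\ge i$ or $\varepsilon=\varepsilon_j$.
\end{itemize}
Every point other than the $c_j$ sees a reflexive point, so $\gamma_j$ holds exactly at $c_j$. Markers and nodes see all the $c_j$, so $\beta_j$ holds exactly at $b_j$. Hence $\kappa$ holds exactly at the markers and nodes. Every node sees $m_{(N,0)}$, and so $\mk(u)$ holds exactly at $m_u$.

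The transitive closure adds no arrows from nodes to markers. Thus $\opn(i)$ holds exactly at the nodes of length at most $i$. Such a node has an extension of length $i$ in $T$. For $i<N$, the children of that extension verify~\eqref{all} or~\eqref{some}. Finally, every node extends to a string satisfying $\mathcal C$ and sees the markers of all literals true under that string. This gives~\eqref{clause}.
\end{proof}

Next we compress $\Lambda$ into a single formula $\alpha$ with variables $\avar_1,\dots,\avar_\ell$, where $\ell=d+3r$. Regard these variables as the bits of a number $i$ and of three literals $u,u',u''$. Write~\eqref{all}--\eqref{clause} with the variables in place of the bits, and compute the bits of $i+1$ by a circuit of size $O(d)$. Add to each of the three formulas its side condition, given by a circuit, as an antecedent. Let $\alpha$ be their conjunction. For $I\in\{0,1\}^\ell$, let $\alpha[I]$ result from substituting $I$ for the variables. Then $\bigwedge_I\alpha[I]$ is equivalent to $\bigwedge\Lambda$.

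To impose all instances $\alpha[I]$ at once, we use the device from the lower bound of~\cite{KWZ}, in which the leaves of a binary tree are forced to be bisimilar to points of one cluster. Define
\begin{align*}
\xi_\ell&=\opn(0)\land\Box^+\alpha,\\
\xi_{j-1}&=\Diamond(\Box^+\avar_j\land\xi_j)\land\Diamond(\Box^+\neg\avar_j\land\xi_j),\qquad1\le j\le\ell,\\
\varphi&=\Diamond\Diamond p\land\neg\Diamond p\land\Box(\opn(0)\to\Diamond p),\\
\psi&=\xi_0\to(\Box\Box q\to q).
\end{align*}
The formulas $\varphi$ and $\psi$ share no variables, and $(\varphi\to\psi)\in\wKF$ by Example~\ref{ex}. They are computable in polynomial time and have size $O(d+g)$, where $g$ is the size of the input circuits. Consider also the variable-free formula
\[
\omega=\bigwedge_{I\in\{0,1\}^\ell}\Diamond^+\bigl(\opn(0)\land\Box^+\alpha[I]\bigr).
\]

\begin{lemma}\label{l:red}
$(a)$ Both $\neg\psi\to\omega$ and $\varphi\land\omega\to\Theta$ belong to $\wKF$.

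$(b)$ If $\Phi$ is true, then $\varphi,\psi$ have a witness with at most one irreflexive point in each cluster.
\end{lemma}
\begin{proof}
$(a)$ Suppose $x\models\neg\psi$, so that $x\models\xi_0$. Following the bits of $I$, we reach a point $y\ge x$ that satisfies $\xi_\ell$ and in whose cone the $\avar_j$ have the constant values $I$. Then $y\models\opn(0)\land\Box^+\alpha[I]$. So $x\models\omega$.

Now suppose $x\models\varphi\land\omega$. If $x$ sees a point $y\models\opn(0)$, then $y$ sees a point $z\models p$. As $x\models\neg\Diamond p$, weak transitivity forces $z=x$. So, for each $I$, the formula $\opn(0)\land\Box^+\alpha[I]$ holds somewhere in the cluster $C$ of $x$. The union of $C\times C$ with the identity is an $\emptyset$-bisimulation. Hence all these formulas hold at $x$, and $x\models\Theta$.

$(b)$ Take $\F$ and $w$ from Lemma~\ref{l:qbf}~$(b)$. Obtain $\M_\varphi$ by adding an irreflexive point $w'$ that sees all of $\F$ and is seen only by $w$, and make $p$ true only at $w'$. Sending $w'$ to $w$ gives a p-morphism onto $\F$. So $\opn(0)$ holds only at $w$ and $w'$, and $w'\models\varphi$.

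For $\M_\psi$, take the full binary tree of depth $\ell$ with irreflexive inner nodes. Replace each leaf by its own copy of $\F$, with $w$ in the place of the leaf, and take the transitive closure. Sending the inner nodes to $w$ and the copies identically to $\F$ gives a p-morphism onto $\F$. Make $q$ false only at the root. Make $\avar_j$ true exactly in the cones of the right children at depth $j$. In the copy of $\F$ at leaf $I$, the formula $\alpha$ agrees with $\alpha[I]$ and so is true everywhere. It follows that the tree nodes of depth $j$ satisfy $\xi_j$, and the root satisfies $\neg\psi$.

Both this root and $w'$ are mapped to $w$, so they are $\emptyset$-bisimilar. The only cluster with more than one point is $\{w,w'\}$, in which $w$ is reflexive.
\end{proof}

\begin{theorem}\label{t:lower}
The IEP for $\wKF$ is \cc{ExpSpace}-complete. It remains so for valid implications whose premise and conclusion share no variables.
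\end{theorem}
\begin{proof}
If $\Phi$ is false, then $\Theta$ is unsatisfiable by Lemma~\ref{l:qbf}~$(a)$, and so $\neg\omega$ is an interpolant for $\varphi\to\psi$ by Lemma~\ref{l:red}~$(a)$. If $\Phi$ is true, there is no interpolant by Lemma~\ref{l:red}~$(b)$. As \cc{ExpSpace} is closed under complement, this proves hardness. Membership is Theorem~\ref{t:upper}.
\end{proof}

The same formulas show that the size of witnesses in Theorem~\ref{t:main} is optimal up to a constant factor in the top exponent.

\begin{theorem}\label{t:size}
For every $d\ge1$, there is a valid implication of size $O(d)$ that has no interpolant in $\wKF$ and all of whose witnesses have at least $2^{2^d-1}$ points.
\end{theorem}
\begin{proof}
Let all quantifiers of $\Phi$ be universal, and let its clauses be $x_i\lor\neg x_i\lor\neg x_i$, for $i<N$. This sentence is true and is presented by circuits of size $O(d)$. Consider any witness for the resulting $\varphi,\psi$, with bisimilar points $x\models\varphi$ and $y\models\neg\psi$. By Lemma~\ref{l:red}~$(a)$, we have $y\models\omega$, hence $x\models\omega$, and hence $x\models\Theta$. By the proof of Lemma~\ref{l:qbf}~$(a)$, all $2^N$ strings of length $N$ are represented. By~\eqref{clause}, a point representing $\varepsilon_0\dots\varepsilon_{N-1}$ satisfies $\av(j,\varepsilon_j)$ as well as $\neg\av(j,1-\varepsilon_j)$, for each $j<N$. So different strings are represented by different points.
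\end{proof}

\section{The Logic of $T_0$-Spaces}\label{s:T0}

The derivative logic $\wKT$ of $T_0$-spaces is determined by the finite weakly transitive frames with at most one irreflexive point in each cluster~\cite{BEG}. We call these \emph{$T_0$-frames}.

\begin{theorem}
Theorems~\ref{t:main}, \ref{t:upper}, \ref{t:lower} and~\ref{t:size} hold for $\wKT$, with witnesses based on $T_0$-frames. Moreover, the IEP is \cc{ExpSpace}-hard for every logic between $\wKF$ and $\wKT$.
\end{theorem}
\begin{proof}
The reduction of Section~\ref{s:lower} produces either an interpolant in $\wKF$ or a witness on a $T_0$-frame. This gives all the lower bounds.

For Theorem~\ref{t:main}, restrict the models and blocks of Sections~\ref{s:prel} and~\ref{s:upper} to $T_0$-frames. The block of a cluster in a $T_0$-frame meets this restriction, and so does the reflexive block in Lemma~\ref{l:adm}. The only clusters added in Lemma~\ref{l:glue} are copies of blocks. In Lemma~\ref{l:time}, one more bit records whether weight $1$ has been used. The remaining arguments are unchanged.

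For Theorem~\ref{t:upper}, it is enough to reduce $\wKT$-satisfiability to $\wKF$-satisfiability in polynomial time. Given $\chi$, conjoin to it the formulas
\[
\Box^+\neg\bigl(\eta\land\neg\Diamond\eta\land\Diamond(\eta'\land\neg\Diamond\eta'\land\Diamond\eta)\bigr),
\]
for all subformulas $\eta,\eta'$ of $\chi$. They say that each cluster in the cone has at most one point satisfying a formula of the form $\eta\land\neg\Diamond\eta$. Such points are irreflexive, so the added formulas hold in $T_0$-frames. Conversely, take the cone of a point satisfying the conjunction and make all points not of this kind reflexive. The result is based on a $T_0$-frame, and the truth values of the subformulas of $\chi$ are preserved.
\end{proof}

\section{Discussion}\label{s:disc}

Interpolant existence for $\wKF$ is thus exactly one exponential harder than validity. For comparison, it is \cc{coNP}-complete for the consistent finitely axiomatisable extensions of $\mathsf{K4.3}$~\cite{linear}, and \cc{coNExpTime}-complete for $\mathsf K$ with nominals~\cite{AJMOW}. The size of interpolants, on the other hand, is exponential, just as in $\mathsf{K4}$. Ten Cate, Kuijer and Wolter~\cite{CKW} show that every normal modal logic contained in $\mathsf{S4}$ has implications of size polynomial in $n$ that have interpolants, but only ones with at least $2^n$ subformulas. This applies to both $\wKF$ and $\wKT$.

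Sets of types realised at bisimilar points are a standard tool for the IEP~\cite{JW,AJMOW}. The filtration in~\cite{KWZ} uses sets of cluster types and already distinguishes the atoms that may repeat from those that may not, as our set $B$ does. Interpolants have been extracted from elimination procedures in~\cite{BCV} and, for hybrid logics without the interpolation property, in~\cite{JKW}. The bounds obtained here rest on two further ingredients. The measure $h_\theta$ limits the number of rounds, and the closure tests treat one type at a time, so that sets of types never have to be enumerated.

Our bounds on interpolants count subformulas. Written out as a string, the interpolant of Theorem~\ref{t:main} has at most double-exponential length, and we do not know whether single-exponential length can always be achieved. It would also be interesting to know whether the construction extends to all finitely axiomatisable subframe logics above $\wKF$, which have the finite model property~\cite{BGJ}.

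\begin{thebibliography}{99}\small

\bibitem{AB} S.~Arora and B.~Barak. \emph{Computational Complexity: A Modern Approach}. Cambridge University Press, 2009.

\bibitem{AJMOW} A.~Artale, J.\,C.~Jung, A.~Mazzullo, A.~Ozaki and F.~Wolter. Living without Beth and Craig: definitions and interpolants in description and modal logics with nominals and role inclusions. \emph{ACM Trans.\ Comput.\ Log.} 24, 2023.

\bibitem{BCV} M.~Benedikt, B.~ten Cate and M.~Vanden Boom. Effective interpolation and preservation in guarded logics. \emph{ACM Trans.\ Comput.\ Log.} 17, 2016.

\bibitem{BEG} G.~Bezhanishvili, L.~Esakia and D.~Gabelaia. Spectral and $T_0$-spaces in d-semantics. In \emph{Logic, Language, and Computation (TbiLLC 2009)}. Springer, 2011.

\bibitem{BGJ} G.~Bezhanishvili, S.~Ghilardi and M.~Jibladze. An algebraic approach to subframe logics. Modal case. \emph{Notre Dame J.\ Formal Logic} 52, 2011.

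\bibitem{CKW} B.~ten Cate, L.~Kuijer and F.~Wolter. The size of interpolants in modal logics. In \emph{Proc.\ LICS}, 2026. arXiv:2511.04577.

\bibitem{CR} A.~Chagrov and M.~Rybakov. How many variables does one need to prove PSPACE-hardness of modal logics? In \emph{Advances in Modal Logic} 4, 2003.

\bibitem{CKS} A.~Chandra, D.~Kozen and L.~Stockmeyer. Alternation. \emph{J.\ ACM} 28, 1981.

\bibitem{Esakia} L.~Esakia. Weak transitivity---a restitution. \emph{Logical Investigations} 8, 2001. In Russian.

\bibitem{JKW} J.\,C.~Jung, J.~Ko{\l}odziejski and F.~Wolter. Computation and size of interpolants for hybrid modal logics. arXiv:2602.15821, 2026.

\bibitem{JW} J.\,C.~Jung and F.~Wolter. Living without Beth and Craig: definitions and interpolants in the guarded and two-variable fragments. In \emph{Proc.\ LICS}, 2021.

\bibitem{KM} A.~Karpenko and L.~Maksimova. Simple weakly transitive modal algebras. \emph{Algebra and Logic} 49, 2010.

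\bibitem{KWZ} A.~Kurucz, F.~Wolter and M.~Zakharyaschev. The interpolant existence problem for weak K4 and difference logic. In \emph{Advances in Modal Logic} 15, 2024. arXiv:2403.11255.

\bibitem{survey} A.~Kurucz, F.~Wolter and M.~Zakharyaschev. From interpolating formulas to separating languages and back again. arXiv:2508.12805, 2025.

\bibitem{linear} A.~Kurucz, F.~Wolter and M.~Zakharyaschev. A non-uniform view of Craig interpolation in modal logics with linear frames. \emph{J.\ Symb.\ Log.}, published online 2025. arXiv:2312.05929.

\bibitem{Shap} I.~Shapirovsky. Satisfiability problems on sums of Kripke frames. \emph{ACM Trans.\ Comput.\ Log.} 23, 2022.

\end{thebibliography}
\end{document}
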